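\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\CIc}{C^\infty_{\rm c}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\WF}{\operatorname{WF}_h}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}_1}
\newcommand{\Psic}{\Psi_h^{\rm comp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

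\title{A short proof of the pressure gap in chaotic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Statement of results}\label{s:results}

Nonnenmacher and Zworski \cite{NZ} showed that a sufficiently thin hyperbolic trapped set forces scattering resonances to stay at distance at least $\gamma h$ from the real axis. This note gives a short proof of their theorem, in which semiclassical analysis is used only for a time independent of $h$. The basic example is
\[
P(h)=-h^2\Delta+V(x),\qquad V\in\CIc(X),\quad X=\RR^n .
\]
The proof applies to all the operators of \cite{NZ}, including long range perturbations on manifolds with Euclidean ends. The assumptions are listed in \S\ref{s:ass}.

The resolvent $(P(h)-z)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically from $\Im z>0$ across the positive real axis, and $\Res(P(h))$ denotes the set of its poles. Let $p$ be the principal symbol of $P(h)$ and $\Phi^\tau=\exp(\tau H_p)$ its Hamiltonian flow. For $E>0$ the outgoing, incoming and trapped sets are
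\[
\Gamma^\pm_E=\{\rho\in p^{-1}(E):\ \Phi^\tau(\rho)\not\to\infty \text{ as }\tau\to\mp\infty\},
\qquad K_E=\Gamma_E^+\cap\Gamma_E^- .
\]
When the flow is hyperbolic on $K_E$, we write $\cP_E(1/2)$ for the topological pressure associated with the inverse square root of the unstable Jacobian, see \eqref{e:pressure}. The following is \cite[Theorem 3]{NZ}.

\begin{thm}\label{t:main}
Let $P(h)$ and $E>0$ be as in \S\ref{s:ass}. Assume that the flow is hyperbolic on $K_E$ and that $\cP_E(1/2)<0$. Then there is $\delta>0$ such that, whenever
\begin{equation}\label{e:gamma}
0<\gamma<\min_{|E'-E|\le\delta}\big(-\cP_{E'}(1/2)\big),
\end{equation}
the rectangle $[E-\delta,E+\delta]-i[0,\gamma h]$ contains no resonance of $P(h)$ for $0<h<h_{\delta,\gamma}$.
\end{thm}

For $n=2$ the pressure condition says that $K_E$ has Hausdorff dimension less than $2$, see \cite[\S1]{NZ}. We will prove the theorem one energy at a time.

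\begin{thm}\label{t:one}
Under the same assumptions, let $0<\gamma<-\cP_E(1/2)$. Then there is no sequence $h\to0$ with resonances $z=z(h)\in\Res(P(h))$ such that
\begin{equation}\label{e:z}
\Re z\to E,\qquad -\gamma h\le \Im z\le 0 .
\end{equation}
\end{thm}

To deduce Theorem \ref{t:main}, take $\delta$ so that the assumptions persist on $[E-\delta,E+\delta]$, see \S\ref{s:hyp}. If the rectangle contained resonances for arbitrarily small $h$, their real parts would accumulate at some $E'$ in this interval. That contradicts Theorem \ref{t:one} at the energy $E'$.

The pressure condition goes back to Ikawa \cite{Ik} and to Gaspard and Rice \cite{GR}, who considered convex obstacles. The proof in \cite{NZ} adapts the hyperbolic dispersion estimate of Anantharaman \cite{An} and Anantharaman--Nonnenmacher \cite{AN}, which follows Lagrangian states for times $C\log(1/h)$ with $C$ arbitrarily large. A version of that method for open quantum maps and monodromy operators is given in \cite[\S8]{No}. For hyperbolic manifolds and for baker's maps the pressure bound also follows from a volume estimate in the fractal uncertainty principle \cite{DZa,DJ}. In dimension two, deeper arguments give a gap without the pressure condition \cite{BD,Va}. We know of no earlier proof of Theorem \ref{t:main} in its full generality that avoids the long time dispersion estimate.

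Here we take absolute values of wave packet coefficients after every step of a fixed length. What remains is an integral of a positive function over pseudo-orbits of the flow, and one change of variables bounds it. This removes the iterated WKB expansions of \cite[\S\S4,7]{NZ}. It also removes the stable manifolds, the inclination lemma and the distortion estimates of \cite[\S5]{NZ}. In addition we use complex scaling by an angle of size $h$, which makes the exponential weights, the nonunitary propagator and the exotic symbols of \cite[\S6]{NZ} unnecessary. The resolvent estimate and the result on defect measures in \cite{NZ} are not discussed.

Several ingredients are known. The picture of dispersing wave packets competing with constructive interference is the usual explanation of the pressure condition \cite[\S1]{No}. Proposition \ref{p:step} is a form of the fixed time propagation of coherent states \cite{He,CR}. For linear symplectic maps, bounds of the same shape are proved by Cordero, Nicola and Trapasso \cite{CNT}. Studying one long step on wave packets, so that constants are absorbed in the exponential rate, is familiar for transfer operators, see Tsujii \cite{Ts}. Lemmas \ref{l:tube} and \ref{l:cover} are in the spirit of the Bowen--Ruelle volume lemma \cite{BR} and of Kifer's work on random perturbations \cite{Ki}. The change of variables is modelled on the contraction used to prove shadowing and invariant manifold theorems. Proposition \ref{p:states} is a variant of \cite[Theorem 4]{NZ}, obtained here from a radial estimate in the style of Melrose \cite{Me}. All four statements are proved below.

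\medskip
\noindent{\bf Notation.} We write $K=K_E$, $\Gamma=\Gamma_E^+$ and $\la w\ra=(1+|w|^2)^{1/2}$. The proof involves a step length $t$, a radius $\eps$ and a number of steps $N$. The constants $C,C_1,C_2$ do not depend on $t,\eps,N$ or $h$. Constants implied by $\cO(\cdot)$ may depend on $t$ and $\eps$, but not on $N$ or $h$.

\section{Outline of the proof}\label{s:outline}

Fix a large time $t$, and put $F=\Phi^t$ and $U=e^{-itP/h}$. Let $e_\rho$ be a Gaussian wave packet centred at $\rho\in T^*X$. A resonant state $u$ satisfies $u=e^{itz/h}Uu$ microlocally near $K$. Expanding $u$ in wave packets, we find that $f(\rho)=|\la u,e_\rho\ra|$ satisfies
\begin{equation}\label{e:outline}
f(\rho')\le \frac{e^{\gamma t}}{(2\pi h)^{n}}\int_W k(\rho',\rho)f(\rho)\,d\rho+\cO(h^\infty),
\qquad k(\rho',\rho)=|\la Ue_\rho,e_{\rho'}\ra| ,
\end{equation}
on a suitable small neighbourhood $W$ of $K$. Only this scalar inequality is iterated.

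To see what happens, consider the model $F(x,\xi)=(Jx,\xi/J)$ on $T^*\RR$, with $J>1$ and $Uu(x)=J^{-1/2}u(x/J)$. A Gaussian integral gives
\[
k(\rho',\rho)\le \sqrt2\,J^{-1/2}\exp\Big(-\frac{|x-x'/J|^2+|\xi'-\xi/J|^2}{4h}\Big).
\]
In the integral of $\prod_{j<N}k(\rho_{j+1},\rho_j)$ over $W^{N+1}$, use $x_j-x_{j+1}/J$ and $\xi_{j+1}-\xi_j/J$ as variables, together with $x_N$ and $\xi_0$. The integral factorizes, and each step contributes $ChJ^{-1/2}$. The factor $h$ cancels the normalization in \eqref{e:outline}.

The same substitution works in a thin tube around any orbit in $K$, with $Ct^{2n}$ in place of $C$ because of the flow and energy directions. Summing over tubes produces the sum that defines the pressure. Each iteration of \eqref{e:outline} therefore gains, on average, a factor close to $Ct^{2n}e^{t(\gamma+\cP_E(1/2))}$. This is less than $1/2$ for large $t$, so $u$ is negligible near $K$. For a resonant state that is impossible.

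The change of variables is carried out in \S\ref{s:classical}. The theorem is proved in \S\ref{s:quantum}, except for the bound on $k$, which is proved in \S\ref{s:step}.

\section{Preliminaries and assumptions}\label{s:prelim}

\subsection{Assumptions on $P(h)$}\label{s:ass}
The setting is that of \cite[\S3.2]{NZ}. The manifold $X$ is the union of a compact part and finitely many ends $\RR^n\setminus B(0,R_0)$. The operator $P=P(h)\in\Psi_h(X,\la\xi\ra^2)$ is self-adjoint, and $P=p^w+hp_1^w$ with $p,p_1\in S(\la\xi\ra^2)$ and $p$ independent of $h$. We assume that $p\ge\la\xi\ra^2/C$ for $|\xi|\ge C$ and that $dp\neq0$ on $p^{-1}(E)$.

On each end $P$ acts as a uniformly elliptic differential operator $\sum_{|\alpha|\le2}a_\alpha(x;h)(hD)^\alpha$. Its coefficients are bounded in $C^\infty_b$, and those of top order do not depend on $h$. For some $c>0$ they extend holomorphically to
\[
\{s\omega:\ s\in\CC,\ |s|>R_0,\ |\arg s|<c,\ \omega\in\CC^n,\ \operatorname{dist}(\omega,{\mathbb S}^{n-1})<c\}.
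\]
As $|x|\to\infty$ in this set they converge, uniformly in $h$, to the coefficients of $(hD)^2$.

Let $r>0$ be a smooth function on $X$ which equals $|x|$ far out on the ends. The Cauchy inequalities give $\partial_xa_\alpha=o(1/r)$. Hence, for bounded $p$,
\begin{equation}\label{e:virial}
H_p^2r^2=8p+o(1),\qquad r\to\infty .
\end{equation}
We fix a large $R$ such that
\begin{equation}\label{e:convex}
H_p^2r^2\ge 3E\quad\text{on }\{r\ge R,\ |p-E|\le E/2\}.
\end{equation}
In particular the trapped points with $|p-E|\le E/2$ are those whose trajectories stay in $\{r\le R\}$, and they form a compact set.

\subsection{Hyperbolicity and topological pressure}\label{s:hyp}
Fix a Riemannian metric on $T^*X$, and let $d$ be its distance, truncated at $1$. Hyperbolicity means that over $K$ there is a flow invariant splitting $T(p^{-1}(E))=\RR H_p\oplus E^u\oplus E^s$ such that, for some $\lambda>0$,
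\[
\|d\Phi^{-\tau}|_{E^u}\|+\|d\Phi^{\tau}|_{E^s}\|\le Ce^{-\lambda\tau},\qquad\tau\ge0 .
\]
Such a splitting is automatically continuous. The unstable Jacobian is
\[
J_\tau(\sigma)=\big|\det d\Phi^\tau(\sigma)|_{\RR H_p\oplus E^u}\big|,\qquad\sigma\in K,
\]
and it satisfies $J_{\tau+\tau'}=J_\tau\cdot(J_{\tau'}\circ\Phi^\tau)$. A set $\cN\subset K$ is $(\eps,T)$-separated if the trajectories of any two of its points are more than $\eps$ apart at some time in $[0,T]$. The pressure is
\begin{equation}\label{e:pressure}
\cP_E(1/2)=\lim_{\eps\to0}\ \limsup_{T\to\infty}\frac1T\log\ \sup_{\cN}\sum_{\sigma\in\cN}J_T(\sigma)^{-1/2},
\end{equation}
with the supremum over $(\eps,T)$-separated sets. The supremum can only increase as $\eps$ decreases, so for each $\eps$ the $\limsup$ is at most $\cP_E(1/2)$.

By compactness, $K_{E'}$ lies in any given neighbourhood of $K$ when $E'$ is close to $E$. By the structural stability of hyperbolic sets \cite[\S\S17.4, 18.2]{KH}, $K_{E'}$ is then hyperbolic and its pressure is continuous in $E'$. In Theorem \ref{t:main} we take $\delta<E/2$ so that, for $|E'-E|\le\delta$, the value $E'$ is regular, $K_{E'}$ is hyperbolic and $\cP_{E'}(1/2)<0$. The continuity of the pressure serves only to make the range \eqref{e:gamma} nonempty.

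\subsection{Complex scaling}\label{s:scaling}
Let $\varphi_0$ be smooth and nondecreasing, with $\varphi_0(r)=0$ for $r\le2R$ and $\varphi_0(r)=1$ for $r\ge4R$. For small $\theta>0$, deform each end by $x\mapsto(1+i\theta\varphi_0(r))x$. Restricting $P$ to the deformed manifold and pulling back gives an operator $P_\theta:H^2(X)\to L^2(X)$. We use the standard characterization of resonances \cite{Sj}: for each fixed $h$, the resonances in the sector $-2\arctan\theta<\arg z\le0$ are the eigenvalues of $P_\theta$ in that sector.

For $r\ge4R$ we have $P_\theta=\sum a_\alpha((1+i\theta)x;h)(1+i\theta)^{-|\alpha|}(hD)^\alpha$. So, again by the Cauchy inequalities,
\begin{equation}\label{e:B}
P_\theta=P+\theta B,
\end{equation}
where $B$ is a semiclassical differential operator of order two, supported in $\{r\ge2R\}$, with coefficients uniformly bounded in $C_b^\infty$. As $r\to\infty$ and $\theta\to0$, these coefficients converge to those of $-2i(hD)^2$.

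\subsection{Semiclassical analysis}\label{s:semi}
We use the ordinary symbol calculus, elliptic estimates and the sharp G\aa rding inequality, see \cite{Zw} and \cite[Appendix E]{DZ}. The class $\Psic$ consists of quantizations of symbols in $S(1)$ supported in an $h$-independent compact set, up to errors $\cO_{L^2\to L^2}(h^\infty)$. If $u=u(h)$ is bounded in $L^2$, then $\rho\notin\WF(u)$ means that $\|Au\|=\cO(h^\infty)$ for some $A\in\Psic$ elliptic at $\rho$. We need two more textbook facts.

\smallskip
\noindent\emph{Egorov's theorem.} Let $U(\tau)=e^{-i\tau P/h}$. If $A\in\Psic$ has principal symbol $a$, then $U(-\tau)AU(\tau)\in\Psic$ has principal symbol $a\circ\Phi^\tau$ and wavefront set $\Phi^{-\tau}(\WF(A))$. This is uniform for bounded $\tau$ and bounded families of symbols. In particular $U(\tau)$ moves wavefront sets by $\Phi^\tau$.

\smallskip
\noindent\emph{Propagation of singularities.} Suppose that $\|u\|=1$ and $(P-E(h)+hQ)u=0$, where $Q\in\Psi_h(X,\la\xi\ra^2)$ and $E(h)\to E$ is real. Then $\WF(u)$ is a flow invariant subset of $p^{-1}(E)$. The constant $E(h)$ drops out of all commutators, so its dependence on $h$ is harmless.

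\subsection{Wave packets}\label{s:packets}
For $\rho=(x_0,\xi_0)\in T^*\RR^n$ define a unitary operator by
\[
\Lambda_\rho\phi(x)=h^{-n/4}e^{i\xi_0\cdot(x-x_0)/h}\phi\big((x-x_0)/\sqrt h\big).
\]
Write $\Op$ for the Weyl quantization with $h=1$. For $a\in S(1)$, Taylor's formula gives
\begin{equation}\label{e:taylor}
\Lambda_\rho^*\,a^w(x,hD)\,\Lambda_\rho=\Op\big(a(\rho+\sqrt h\,\cdot)\big)
=a(\rho)+\sqrt h\,\Op(da(\rho))+\cO_{\cS\to\cS}(h),
\end{equation}
where $\cS$ is the Schwartz space. The Gaussian $g(x)=\pi^{-n/4}e^{-|x|^2/2}$ spans the common kernel of the operators $\Op(x_l+i\xi_l)=x_l+\partial_{x_l}$, $1\le l\le n$.

Fix a compact neighbourhood $\Omega\subset T^*X$ of $K$. Choose finitely many open sets $X_\mu\subset X$, each relatively compact in a coordinate patch, and $\chi_\mu\in\CIc(X_\mu;[0,1])$ with $\sum\chi_\mu^2=1$ near the projection of $\Omega$. We regard functions as half-densities, so that passing to a chart preserves $L^2$ norms. Using the chart $\mu$, put
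\[
e^\mu_\rho=\chi_\mu\Lambda_\rho g\quad\text{for }\rho\in T^*X_\mu,\qquad e^\mu_\rho=0\quad\text{otherwise.}
\]
If $v$ is bounded in $L^2$, then $\la v,e_\rho^\mu\ra=\cO(h^\infty)$ uniformly for $\rho$ in compact sets disjoint from $\WF(v)$.

Let $A\in\Psic$ have principal symbol $a$. By pseudolocality we can compute its action on $e_\rho^\mu$ in the chart $\mu$, and \eqref{e:taylor} gives, uniformly for $\rho\in\Omega$,
\begin{align}
\|(A-a(\rho))^Le^\mu_\rho\|&=\cO(h^{L/2})&&\text{for every integer }L\ge0,\label{e:moments}\\
\|Ae^\mu_\rho\|&=\cO(h)&&\text{if }a(\rho)=0,\ da(\rho)\in\CC\,(dx_l+i\,d\xi_l).\label{e:annihilate}
\end{align}

Finally, for $\psi\in\CIc(T^*X;[0,1])$ supported in $\Omega$, let
\begin{equation}\label{e:Pi}
\Pi_\psi v=\frac1{(2\pi h)^{n}}\sum_\mu\int\psi(\rho)\,\la v,e^\mu_\rho\ra\,e^\mu_\rho\,d\rho ,
\end{equation}
where $d\rho$ is the symplectic volume. The term with index $\mu$ is an anti-Wick operator with the factor $\chi_\mu$ on both sides. The Weyl symbol of that anti-Wick operator is the convolution of $\psi$ with $(\pi h)^{-n}e^{-|\cdot|^2/h}$, see \cite[Chapter 2]{Fo}. Hence $\Pi_\psi\in\Psic$, and $\Pi_\psi=\sum\chi_\mu^2=I$ microlocally in the interior of $\{\psi=1\}$.

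\section{Classical dynamics}\label{s:classical}

\subsection{A neighbourhood of the trapped set}
Suppose that $r\ge R$ and $H_pr\le0$ at a point of $p^{-1}(E)$. By \eqref{e:convex} its backward trajectory tends to infinity. Conversely, a backward trajectory which tends to infinity meets the open set $\{r>R,\ H_pr<0\}$. So $\Gamma$ is closed, and
\begin{equation}\label{e:out}
H_pr>0\quad\text{on }\Gamma\cap\{r\ge R\}.
\end{equation}
It follows that backward trajectories in $\Gamma$ are bounded and, using \eqref{e:convex} once more, that $K\subset\{r<R\}$.

\begin{lem}\label{l:W}
Every open neighbourhood $W_0$ of $K$ contains an open neighbourhood $W$ of $K$ such that $\Phi^{-t}(\overline W\cap\Gamma)\subset W$ for all $t>0$.
\end{lem}

\begin{proof}
By \eqref{e:out}, $\Phi^{-t}$ maps $\Gamma\cap\{r\le R\}$ into $\Gamma\cap\{r<R\}$ for $t>0$. The compact sets $\Gamma(T)=\Phi^{-T}(\Gamma\cap\{r\le R\})$ therefore decrease with $T$, and their intersection is $K$. Choose $T$ with $\Gamma(T)\subset W_0$, and let $W=W_0\cap\Phi^{-T}(\{r<R\})$. Then $\overline W\cap\Gamma\subset\Gamma(T)$ and $\Phi^{-t}(\Gamma(T))\subset W$.
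\end{proof}

\subsection{Integration over a tube}\label{s:tube}
We first group the flow and energy directions with the stable ones. The kernel of the symplectic form on $T(p^{-1}(E))$ is $\RR H_p$, so $E^u\oplus E^s$ is symplectic. Its symplectic complement $E^c$ in $T(T^*X)$ is a continuous invariant plane field over $K$. It is spanned by $H_p$ and a continuous vector field $Y$ with $dp(Y)=1$.

The flow preserves $H_p$ and $dp$, so $d\Phi^\tau Y=Y+c_\tau H_p$, where $c_{\tau+\tau'}=c_\tau+c_{\tau'}\circ\Phi^\tau$. Thus $c_\tau$ grows at most linearly. With $E^{cs}=E^c\oplus E^s$, we obtain a continuous invariant splitting over $K$,
\[
T(T^*X)=E^u\oplus E^{cs},\qquad \|d\Phi^t|_{E^{cs}}\|\le Ct\quad(t\ge1).
\]
We write $y=y^u+y^{cs}$ accordingly.

Let $t\ge1$, $F=\Phi^t$, and let $\eps>0$ be small depending on $t$. A \emph{step} is a pair $(\sigma,\sigma')\in K^2$ with $d(F\sigma,\sigma')<2\eps$. For a step, use the Riemannian exponential map to define
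\[
F_{\sigma\sigma'}=\exp_{\sigma'}^{-1}\circ F\circ\exp_\sigma\quad\text{on }\{|y|<\eps\}.
\]
Let $S^u:E^u_\sigma\to E^u_{\sigma'}$ and $S^{cs}:E^{cs}_\sigma\to E^{cs}_{\sigma'}$ be the diagonal blocks of $dF_{\sigma\sigma'}(0)$. When $\sigma'=F\sigma$, this differential is $dF(\sigma)$ and the other blocks vanish. So by continuity and compactness, for $\eps$ small enough,
\begin{equation}\label{e:blocks}
\|(S^u)^{-1}\|\le Ce^{-\lambda t},\qquad\|S^{cs}\|\le Ct,\qquad
\|dF_{\sigma\sigma'}(y)-S^u\oplus S^{cs}\|\le1 .
\end{equation}
For $\rho=\exp_\sigma y$ and $\rho'=\exp_{\sigma'}y'$ with $|y|,|y'|<\eps$, define the \emph{defect}
\begin{equation}\label{e:defect}
\cD_{\sigma\sigma'}(\rho,\rho')=\Big((S^u)^{-1}\big(F_{\sigma\sigma'}(y)-y'\big)^u,\ \big(y'-F_{\sigma\sigma'}(y)\big)^{cs}\Big)\in E^u_\sigma\oplus E^{cs}_{\sigma'} .
\end{equation}
In the model of \S\ref{s:outline} this is $(x-x'/J,\ \xi'-\xi/J)$.

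A \emph{chain} is a sequence $\sigma_0,\dots,\sigma_N$ in which every $(\sigma_j,\sigma_{j+1})$ is a step. Its \emph{tube} is the set of $(\rho_0,\dots,\rho_N)\in(T^*X)^{N+1}$ with $d(\rho_j,\sigma_j)<\eps$ for all $j$.

\begin{lem}\label{l:tube}
There is $C_1$ such that, for $t$ large enough and $\eps$ small enough depending on $t$, every chain and every $s>0$ satisfy
\[
\int_{\rm tube}\ \prod_{j=0}^{N-1}\big\la\cD_{\sigma_j\sigma_{j+1}}(\rho_j,\rho_{j+1})/s\big\ra^{-2n-1}\,d\rho_0\cdots d\rho_N\le C_1^{N+1}s^{2nN}.
\]
\end{lem}

\begin{proof}
Write $\rho_j=\exp_{\sigma_j}y_j$, and let $\cD_j$ be the $j$th defect. In these coordinates the tube is a product of balls, hence a convex subset of $\bigoplus_jT_{\sigma_j}(T^*X)$. Define a map $\Theta$ from the tube to this vector space by
\[
\Theta_j^u=\cD_j^u,\quad \Theta_{j+1}^{cs}=\cD_j^{cs}\quad(0\le j<N),\qquad
\Theta_N^u=y_N^u,\quad\Theta_0^{cs}=y_0^{cs}.
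\]
By \eqref{e:blocks} and \eqref{e:defect}, for any vector $v=(v_0,\dots,v_N)$ and $0\le j<N$,
\[
|(d\Theta\,v-v)^u_j|\le Ce^{-\lambda t}(|v_j|+|v_{j+1}|),\qquad
|(d\Theta\,v-v)^{cs}_{j+1}|\le Ct\,|v_j| .
\]
The two remaining components of $d\Theta\,v-v$ vanish. In the norm $\|v\|=\max_jt^{-2j}|v_j|$ we therefore have, for large $t$,
\[
\|d\Theta-I\|\le C(t^2e^{-\lambda t}+t^{-1})\le\tfrac12 .
\]
Since the domain is convex, $\Theta$ is injective. Every eigenvalue of $d\Theta$ lies within $1/2$ of $1$, so $|\det d\Theta|\ge2^{-2n(N+1)}$. Neither conclusion involves the weighted norm.

Now take $\cD_0,\dots,\cD_{N-1},y_N^u,y_0^{cs}$ as variables of integration. Each $d\rho_j$ is at most $C\,dy_j^u\,dy_j^{cs}$. Each $\cD_j$ ranges in a space of dimension $2n$ and contributes at most $Cs^{2n}$. The last two variables range over bounded sets.
\end{proof}

\subsection{Covering pseudo-orbits by tubes}
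An \emph{$\eta$-pseudo-orbit} is a sequence $\rho_0,\dots,\rho_N$ with $d(\rho_j,K)<\eta$ for $j\le N$ and $d(\rho_{j+1},F\rho_j)<\eta$ for $j<N$.

\begin{lem}\label{l:cover}
Let $\beta<-\cP_E(1/2)$, and fix $t$ and $\eps$. There are an integer $m\ge1$ and $\eta>0$ with the following property. For every positive multiple $N$ of $m$, the $\eta$-pseudo-orbits $(\rho_0,\dots,\rho_N)$ are covered by the tubes of a finite family of chains satisfying
\[
\sum_{\rm chains}\ \prod_{j=0}^{N-1}J_t(\sigma_j)^{-1/2}\le e^{-\beta Nt}.
\]
\end{lem}

\begin{proof}
Let $\cN\subset K$ be a maximal $(\eps/2,mt)$-separated set. By \eqref{e:pressure} we can take $m$ so large that $\sum_{\sigma\in\cN}J_{mt}(\sigma)^{-1/2}\le e^{-\beta mt}$.

If $\eta$ is small, then by continuity any $\eta$-pseudo-orbit $\rho_0,\dots,\rho_m$ stays at distance less than $\eps/2$ from the orbit of a point of $K$. By the maximality of $\cN$, there is then $\sigma\in\cN$ with $d(\rho_j,F^j\sigma)<\eps$ for $0\le j\le m$.

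Given an $\eta$-pseudo-orbit $\rho_0,\dots,\rho_N$, choose such a point $\sigma^{(l)}\in\cN$ for each block $\rho_{lm},\dots,\rho_{lm+m}$, $0\le l<N/m$. Put $\sigma_{lm+j}=F^j\sigma^{(l)}$ for $0\le j<m$, and $\sigma_N=F\sigma_{N-1}$. This is a chain, because $F^m\sigma^{(l-1)}$ and $\sigma^{(l)}$ are both within $\eps$ of $\rho_{lm}$. Its tube contains the pseudo-orbit, and its weight is $\prod_lJ_{mt}(\sigma^{(l)})^{-1/2}$. Summing over $(\sigma^{(l)})\in\cN^{N/m}$ gives the bound.
\end{proof}

\section{Quantum dynamics}\label{s:quantum}

\subsection{Resonant states}
Suppose that Theorem \ref{t:one} fails, and let $h\to0$ along a sequence with resonances satisfying \eqref{e:z}. Take
\[
\theta=Mh,\qquad M=2(\gamma+1)/E .
\]
For small $h$ the resonance $z$ lies in the sector of \S\ref{s:scaling}. By \eqref{e:B} there is $u\in H^2(X)$ with
\begin{equation}\label{e:u}
(P+MhB-z)u=0,\qquad\|u\|=1 .
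\end{equation}
Ellipticity for large $|\xi|$ shows that $u$ is bounded in the semiclassical Sobolev space $H^2_h(X)$. By propagation of singularities, $\WF(u)$ is a closed invariant subset of $p^{-1}(E)$.

\begin{prop}\label{p:states}
We have $\WF(u)\subset\Gamma$ and $\WF(u)\cap K\neq\emptyset$. Moreover, for each fixed $t>0$,
\begin{equation}\label{e:evolve}
\WF\big(u-e^{itz/h}U(t)u\big)\subset\{r\ge2R\}.
\end{equation}
\end{prop}

\begin{proof}
Let $b$ be the symbol of $B$. By \S\ref{s:scaling} there is $R_1\ge4R$ such that, for small $h$, we have $\Im b\le-E/2$ on $\{r\ge R_1,\ |p-E|\le E/2\}$. On this set $M\Im b-\Im z/h\le-1$. Consider the symbols
\[
a=\varphi_1(r)\,\varphi_2(-H_pr)\,\varphi_3(p)\in S(1),
\]
where the $\varphi_j$ are smooth, take values in $[0,1]$, and satisfy:
\begin{itemize}
\item $\varphi_1$ is nondecreasing, supported in $(R_1,\infty)$, and equal to $1$ on $[2R_1,\infty)$;
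\item $\varphi_2$ is nondecreasing, supported in $(0,\infty)$, and equal to $1$ on $[\sqrt E,\infty)$;
\item $\varphi_3$ is supported in $(E/2,3E/2)$, and $\varphi_3(E)=1$.
\end{itemize}
On $\supp a$ we have $H_pr<0$. Where in addition $\varphi_2'(-H_pr)\ne0$, \eqref{e:convex} gives $2rH_p^2r=H_p^2r^2-2(H_pr)^2\ge E$. Hence $H_pa\le0$, and
\[
c:=aH_pa+(M\Im b-\Im z/h)\,a^2\le-a^2 .
\]

Choose $\tilde a$ of the same form and equal to $1$ near $\supp a$. Let $A,\tilde A$ be self-adjoint quantizations of $a,\tilde a$. By \eqref{e:u} and the symbol calculus,
\[
0=h^{-1}\Im\la(P+MhB-z)u,A^2u\ra=\la c^wu,u\ra+\cO(h)\|\tilde Au\|^2+\cO(h^\infty).
\]
The sharp G\aa rding inequality, applied to the symbol $-c-a^2\ge0$ and the function $\tilde Au$, now yields
\[
\|Au\|^2\le\cO(h)\|\tilde Au\|^2+\cO(h^\infty).
\]
The same estimate applies to $\tilde a$, so by induction $\|Au\|=\cO(h^\infty)$.

Let $\rho\in p^{-1}(E)\setminus\Gamma$. Integrating \eqref{e:virial} along its trajectory gives $H_pr^2\sim8E\tau$ and $r^2\sim4E\tau^2$ as $\tau\to-\infty$. Thus $H_pr\to-2\sqrt E$, and the trajectory reaches $\{a=1\}$. By invariance $\rho\notin\WF(u)$. This proves that $\WF(u)\subset\Gamma$.

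Suppose next that $\WF(u)$ is empty. Then, by ellipticity for large $|\xi|$, $u\to0$ in $H_h^2$ on compact sets. The coefficients of $B+2iP$ tend to zero as $r\to\infty$ and $h\to0$, so $\|(B+2iP)u\|\to0$. Also $\|(P-E)u\|\to0$ by \eqref{e:u}. Therefore
\[
\Im z/h=M\Im\la Bu,u\ra\longrightarrow-2ME<-\gamma ,
\]
contrary to \eqref{e:z}. So $\WF(u)$ contains a point of $\Gamma$. It then contains the limit points of the backward trajectory of that point, which exist and lie in $K$.

Finally, \eqref{e:u} gives
\[
e^{itz/h}U(t)u-u=iM\int_0^te^{i\tau z/h}U(\tau)Bu\,d\tau .
\]
The set $\WF(Bu)$ is contained in $\Gamma\cap\{r\ge2R\}$, which is forward invariant by \eqref{e:out}. Egorov's theorem gives \eqref{e:evolve}.
\end{proof}

\subsection{The one step estimate}
With $U=U(t)$ and the wave packets of \S\ref{s:packets}, put
\[
k(\rho',\rho)=\sum_{\mu,\nu}|\la Ue^\mu_\rho,e^\nu_{\rho'}\ra|,\qquad\rho,\rho'\in\Omega .
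\]

\begin{prop}\label{p:step}
{\rm(i)} For each fixed $t\ge1$ and $L$, uniformly on $\Omega\times\Omega$,
\[
k(\rho',\rho)=\cO\big(\la d(\rho',F\rho)/\sqrt h\ra^{-L}\big).
\]
{\rm(ii)} There is $C_2$, independent of $t\ge1$, such that the following holds when $\eps$ and $h$ are small enough depending on $t$. If $(\sigma,\sigma')$ is a step, $d(\rho,\sigma)<\eps$ and $d(\rho',\sigma')<\eps$, then
\[
k(\rho',\rho)\le C_2\,J_t(\sigma)^{-1/2}\Big\la\frac{\cD_{\sigma\sigma'}(\rho,\rho')}{t\sqrt h}\Big\ra^{-2n-1}.
\]
\end{prop}

The proof is given in \S\ref{s:step}.

\subsection{End of the proof of Theorem \ref{t:one}}
We choose the parameters in the following order, all independently of $h$.
\begin{enumerate}
\item Take $\beta$ with $\gamma<\beta<-\cP_E(1/2)$.
\item Take $t$ so large that Lemma \ref{l:tube} applies and $C_1C_2\,t^{2n}e^{(\gamma-\beta)t}\le1/2$.
\item Take $\eps$ small enough for Lemma \ref{l:tube} and Proposition \ref{p:step}.
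\item Take $m$ and $\eta$ from Lemma \ref{l:cover}.
\item Take $W$ from Lemma \ref{l:W}, contained in $\Omega\cap\{r<R\}\cap\{d(\cdot,K)<\eta\}$.
\end{enumerate}
The compact set $F^{-1}(\overline W\cap\Gamma)$ contains $K$ and lies in $W$. Let $\psi\in\CIc(W;[0,1])$ equal $1$ near it. Since $\WF(u)\subset\Gamma$, we have
\[
\WF\big(U(I-\Pi_\psi)u\big)\subset F\big(\Gamma\setminus F^{-1}(\overline W\cap\Gamma)\big)=\Gamma\setminus\overline W .
\]
Together with \eqref{e:evolve}, this shows that the wavefront set of $u-e^{itz/h}U\Pi_\psi u$ is disjoint from $\overline W$.

For $\rho,\rho'\in W$ and bounded functions $\phi$ on $W$, define
\[
f(\rho)=\max_\mu|\la u,e_\rho^\mu\ra|\le1,\qquad
\cL\phi(\rho')=\frac1{(2\pi h)^n}\int_{W\cap\{d(\rho',F\rho)<\eta\}}k(\rho',\rho)\,\phi(\rho)\,d\rho .
\]
Pair $u-e^{itz/h}U\Pi_\psi u$ with $e^\nu_{\rho'}$, insert \eqref{e:Pi}, and use $|e^{itz/h}|\le e^{\gamma t}$. By Proposition \ref{p:step}(i), the region $d(\rho',F\rho)\ge\eta$ contributes $\cO(h^\infty)$. We obtain
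\begin{equation}\label{e:sub}
f\le e^{\gamma t}\cL f+\cO(h^\infty)\quad\text{uniformly on }W .
\end{equation}
Proposition \ref{p:step}(i) also gives $e^{\gamma t}\cL1\le C_t$, for some $C_t\ge2$ independent of $h$. Since $\cL$ preserves positivity, iterating \eqref{e:sub} gives
\begin{equation}\label{e:iterate}
f\le e^{\gamma Nt}\cL^N1+C_t^N\,\cO(h^\infty).
\end{equation}

Let $N$ be a multiple of $m$. The quantity $\int_W\cL^N1\,d\rho$ is the integral of the product $(2\pi h)^{-nN}\prod_{j<N}k(\rho_{j+1},\rho_j)$ over a set of $\eta$-pseudo-orbits. Cover this set by the tubes of Lemma \ref{l:cover}. In each tube apply Proposition \ref{p:step}(ii), and then Lemma \ref{l:tube} with $s=t\sqrt h$. The powers of $h$ cancel, and
\[
e^{\gamma Nt}\int_W\cL^N1\,d\rho\le C_1\big(C_1C_2\,t^{2n}e^{(\gamma-\beta)t}\big)^N\le C_12^{-N}.
\]

Given $L$, let $N$ be the least multiple of $m$ with $2^{-N}\le h^L$. Then $C_t^N$ is bounded by a fixed power of $1/h$, and \eqref{e:iterate} gives $\|f\|_{L^1(W)}=\cO(h^L)$. As $L$ is arbitrary, \eqref{e:Pi} shows that $\|\Pi_\psi u\|=\cO(h^\infty)$. But $\Pi_\psi$ is elliptic on $K$, so $\WF(u)\cap K=\emptyset$. This contradicts Proposition \ref{p:states}. \qed

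\section{Proof of the one step estimate}\label{s:step}

In this section $t$ is fixed.

\subsection{Decay away from the graph of $F$}
Let $q\in\CIc(T^*X)$ be real, and let $Q$ be a self-adjoint quantization of $q$. Put $c=q(F\rho)$ and $c'=q(\rho')$. Applying \eqref{e:moments} to $U^*QU$ and to $Q$, we get
\[
\|(Q-c)^jUe^\mu_\rho\|+\|(c'-Q)^je^\nu_{\rho'}\|=\cO(h^{j/2}),\qquad j\ge0 .
\]
The binomial expansion of $(c'-c)^L=\big((c'-Q)+(Q-c)\big)^L$ then shows that
\[
|q(\rho')-q(F\rho)|^L\,|\la Ue^\mu_\rho,e^\nu_{\rho'}\ra|=\cO(h^{L/2}).
\]
Choose finitely many such $q$ which together embed a neighbourhood of $\Omega\cup F(\Omega)$ in a Euclidean space. Then $d(\rho',F\rho)=\cO(\max_q|q(\rho')-q(F\rho)|)$. Since $k$ is bounded, part (i) follows.

\subsection{The Gaussian limit}
To prove (ii), take any sequence of data $h,\eps,\sigma,\sigma',\rho,\rho'$ as in the statement, with $h\to0$ and $\eps\to0$. It suffices to show that along a subsequence
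\begin{equation}\label{e:ratio}
\limsup\ k(\rho',\rho)\,J_t(\sigma)^{1/2}\big\la\cD_{\sigma\sigma'}(\rho,\rho')/(t\sqrt h)\big\ra^{2n+1}\le C ,
\end{equation}
with $C$ independent of $t$ and of the sequence. Indeed, (ii) then holds with $C_2=C+1$, since otherwise there would be a sequence violating \eqref{e:ratio} along every subsequence.

We may assume that $\sigma,\rho\to\sigma_*\in K$, so that $\sigma',\rho'\to F\sigma_*$. In the notation of \eqref{e:defect}, let
\[
w_h=\big(y'-F_{\sigma\sigma'}(y)\big)/\sqrt h .
\]
For fixed $t$, its length is comparable both to $d(\rho',F\rho)/\sqrt h$ and to $|\cD_{\sigma\sigma'}(\rho,\rho')|/\sqrt h$. If $|w_h|\to\infty$ along a subsequence, then part (i) with $L=2n+2$ shows that the limit in \eqref{e:ratio} is zero. So we may assume that $w_h\to w\in T_{F\sigma_*}(T^*X)$. Then $(\rho'-F\rho)/\sqrt h\to w$ in any chart.

Passing to a further subsequence, we need only consider pairs $\mu,\nu$ for which $\rho\in T^*X_\mu$ and $\rho'\in T^*X_\nu$ throughout. Fix such a pair and work in these two charts. Let $S$ be the symplectic matrix of $dF(\sigma_*)$. The functions
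\[
v_h=\Lambda_{F\rho}^*\,\chi_\nu Ue^\mu_\rho\in L^2(\RR^n)
\]
have norm at most $1$, so we may assume that they converge weakly to some $v$ with $\|v\|\le1$. Up to phase factors, $\Lambda_{F\rho}^*\Lambda_{\rho'}g$ converges in $L^2$ to the phase space translate $g_w$ of $g$ by $w$. Therefore
\begin{equation}\label{e:limit}
|\la Ue^\mu_\rho,e^\nu_{\rho'}\ra|\longrightarrow|\la v,g_w\ra| .
\end{equation}

We now identify $v$. For $1\le l\le n$, consider the linear form $\ell_h=(x_l+i\xi_l)\circ dF(\rho)^{-1}$. It converges to $\ell=(x_l+i\xi_l)\circ S^{-1}$. Let $q$ be the product of $\ell_h(\cdot-F\rho)$ with a fixed cutoff equal to $1$ near $F\sigma_*$, and let $Q=q^w(x,hD)$ in the chart $\nu$.

By Egorov's theorem, $U^*Q\chi_\nu U$ has principal symbol $(q\chi_\nu)\circ F$. This symbol vanishes at $\rho$, and its differential there is a multiple of $dx_l+i\,d\xi_l$. So \eqref{e:annihilate} gives $\|Q\chi_\nu Ue_\rho^\mu\|=\cO(h)$, and hence
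\[
h^{-1/2}\big(\Lambda_{F\rho}^*Q\Lambda_{F\rho}\big)v_h\longrightarrow0\quad\text{in }L^2 .
\]
Pairing with a Schwartz function and using \eqref{e:taylor}, we find $\Op(\ell)v=0$.

Let $\cM$ be a metaplectic operator associated with $S$, that is, a unitary operator with $\cM^{-1}\Op(a)\cM=\Op(a\circ S)$, see \cite[Chapter 4]{Fo}. We have shown that $\cM^{-1}v$ is annihilated by every $x_l+\partial_{x_l}$. Thus $v=c\,\cM g$ with $|c|\le1$.

\subsection{The Gaussian integral}
The Wigner functions of $\cM g$ and $g_w$ are $\pi^{-n}e^{-|S^{-1}\zeta|^2}$ and $\pi^{-n}e^{-|\zeta-w|^2}$. Moyal's identity \cite[Chapter 1]{Fo} and $\det S=1$ give
\begin{equation}\label{e:gauss}
|\la\cM g,g_w\ra|^2=\Big(\frac2\pi\Big)^n\int_{\RR^{2n}}e^{-|\zeta|^2-|w-S\zeta|^2}\,d\zeta
=\frac{2^n\,e^{-G(w)}}{\det(I+S^{T}S)^{1/2}},
\end{equation}
where $G(w)=\min_\zeta\big(|\zeta|^2+|w-S\zeta|^2\big)$. Both $\sigma_*$ and $F\sigma_*$ lie in $K$. So the norms in our finitely many charts are comparable to the Riemannian norm, with constants independent of $t$.

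The denominator in \eqref{e:gauss} equals $\prod(1+s_j^2)^{1/2}$, where the $s_j$ are the singular values of $S$. This dominates the factor by which $S$ expands volume on any subspace. Taking the subspace $\RR H_p\oplus E^u$, we get
\[
\det(I+S^TS)^{1/2}\ge J_t(\sigma_*)/C .
\]

Next, $S=S^u\oplus S^{cs}$ is block diagonal, and $\cD_{\sigma\sigma'}(\rho,\rho')/\sqrt h$ converges to $\cD_*=(-(S^u)^{-1}w^u,\,w^{cs})$. If $w=S\zeta+\zeta'$, then
\[
(S^u)^{-1}w^u=\zeta^u+(S^u)^{-1}(\zeta')^u,\qquad w^{cs}=S^{cs}\zeta^{cs}+(\zeta')^{cs}.
\]
By \eqref{e:blocks} this gives $|\cD_*|\le Ct(|\zeta|+|\zeta'|)$, and so $G(w)\ge|\cD_*/t|^2/C$.

Insert these two bounds in \eqref{e:gauss}, use \eqref{e:limit}, and sum over $\mu,\nu$. The result is
\[
\limsup k(\rho',\rho)\le C\,J_t(\sigma_*)^{-1/2}\exp\big(-|\cD_*/t|^2/C\big).
\]
This implies \eqref{e:ratio} and completes the proof of Proposition \ref{p:step}. \qed

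\end{document}
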